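\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\f}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\PSH}{{\rm PSH}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\vol}{{\rm Vol}}
\newcommand{\capa}{{\rm Cap}}
\newcommand{\cE}{\mathcal E}
\newcommand{\id}{{\bf 1}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sL}{\mathsf L}

\begin{document}

\title[Optimal entropy and Moser--Trudinger estimates]{Optimal Entropy and Moser--Trudinger Estimates\\ for Potentials with Prescribed Singularities}
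\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32W20; 32U05; 32Q15; 35A23}

\begin{abstract}
Let $\phi$ be a model potential in a big class on a compact K\"ahler manifold of dimension~$n$. We show that if $\f\in\cE(X,\theta,\phi)$ has finite entropy, then $\phi-\f$ lies in the Lorentz space $L^{\frac n{n-1},1}(\theta_\f^n)$, and that for every $\phi$ no better decay of its distribution function holds. We also prove the Moser--Trudinger inequality in $\cE^p$, for all $p>0$, with the best constant and at the critical value. It holds on all of $X$ for a K\"ahler class, and on compact subsets of a relative ample locus in general. In particular we find the best constant in Aubin's inequality for all large exponents.
\end{abstract}

\maketitle

\section{Introduction}

Entropy bounds are a basic source of compactness in the study of canonical K\"ahler metrics, and one would like to know exactly how much they say about the potential.

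Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$ with $\int_X\omega^n=1$. We use $dd^c=\frac i\pi\partial\bar\partial$, so that $(dd^c\log|z|)^n=\delta_0$. Let $\theta$ represent a big class and let $\phi$ be a model potential of mass $m:=\int_X\theta_\phi^n>0$. For $\f$ in the relative full mass class $\cE(X,\theta,\phi)$ with $\f\le\phi$, set
\[
\Ent_\theta(\f):=\Ent(m^{-1}\theta_\f^n,\omega^n),\qquad E_p(\f):=\int_X(\phi-\f)^p\,\theta_\f^n .
\]

In a K\"ahler class, finite entropy implies $E_1<\infty$ by \cite{BBEGZ}. Di Nezza, Guedj and Lu \cite{DGL} improved this to $E_{n/(n-1)}<\infty$. Their result was extended to big classes in \cite{DNL}, and to every $\phi$ by Di Nezza, Trapani and Trusiani \cite[Theorem~A]{DTT}. For densities in $L(\log L)^r$ with $r<n$, the corresponding bound on $E_{nr/(n-r)}$ is known when $\phi=V_\theta$ \cite{GP,DZZ}; see also \cite{AC}.

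These results do not capture the exact decay of the distribution function
\[
M(s)=M_\f(s):=\theta_\f^n(\{\phi-\f>s\}).
\]
Our first theorem does. We adopt the convention $0^0=0$.

\begin{bigthm}[Theorems \ref{thm:ent} and \ref{thm:orlicz}]\label{A}
There is $C=C(X,\omega,\theta)$ such that every $\f\in\cE(X,\theta,\phi)$ with $\sup_X\f=0$ satisfies
\[
\int_0^\infty\big(M_\f(s)/m\big)^{1-\frac1n}ds\le C\,(1+\Ent_\theta(\f)).
\]
Conversely, let $n\geq2$ and let $N\geq0$ be non-increasing with $\int_0^\infty N^{1-1/n}ds<\infty$. Then some $\f\in\cE(X,\theta,\phi)$ with $\sup_X\f=0$ and finite entropy has $M_\f(s)\geq N(s)$ for all large $s$.
\end{bigthm}

The integral is the norm of $\phi-\f$ in the Lorentz space $L^{\frac n{n-1},1}$, which embeds in $L^{\frac n{n-1}}$. For example, the decay $M(s)\sim(s\log s)^{-n/(n-1)}$ is allowed by \cite{DGL,DTT} and excluded by Theorem~\ref{A}. When $n=1$ the integral equals $\sup_X(\phi-\f)$, so both cases of \cite[Theorem~A]{DTT} follow from one inequality. We prove the analogous statement and its converse for $L(\log L)^r$, $0<r<n$.

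The proofs in \cite{DGL,DNL,DTT} go through Moser--Trudinger inequalities with a small, non-optimal constant in the exponent. Such inequalities were conjectured by Aubin \cite{Au} and first proved, for integral classes, by Berman and Berndtsson \cite{BB}. For $p=1$ the critical inequality is known on Riemann surfaces \cite{Mo,Fo}. It was recently proved on strictly pseudoconvex domains of $\C^n$ by Deng, Wang, Wang and Zhou \cite{DWWZ}. To our knowledge it was not known on compact manifolds of dimension $n\geq2$.

Let $\Omega_\phi$ be the open set of points near which $\theta_\psi$ is a K\"ahler form for some $\theta$-psh function $\psi\le\phi$. If $\phi=V_\theta$, it contains the ample locus. In particular, \emph{$\Omega_\phi=X$ if $\theta$ is K\"ahler and $\phi=0$.} Put
\[
\beta_{n,p}:=2n\quad(0<p\le1),\qquad \beta_{n,p}:=2n\,p^{\frac1n}\Big(\frac{n+1}{n+p}\Big)^{1+\frac1n}\quad(p\geq1).
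\]

\begin{bigthm}[Theorem \ref{thm:MT}]\label{B}
Let $Q\subset\Omega_\phi$ be compact and $p>0$. There is $C$ such that, for all $\f\in\cE(X,\theta,\phi)$ with $\f\le\phi$ and $0<E_p(\f)<\infty$,
\[
\int_Q\exp\Big(\beta_{n,p}\,E_p(\f)^{-\frac1n}(\phi-\f)^{1+\frac pn}\Big)\omega^n\le C\exp\big(CE_p(\f)^{\frac1p}\big).
\]
If $Q$ has interior points and $\beta_{n,p}$ is replaced by a larger number, the integral is unbounded on every set $\{E_p\le A\}$, $A>0$.
\end{bigthm}

We also obtain the best constant in Aubin's inequality for all large exponents (Corollary~\ref{cor:aubin}). In a K\"ahler class we find the best constant for the tail of the integral in Theorem~\ref{A} (Corollary~\ref{cor:tail}). All these results come from the following estimate, which plays the role of Talenti's comparison theorem \cite{Ta}. Write $\vol(E)=\int_E\omega^n$.

\begin{bigthm}[Theorems \ref{thm:global} and \ref{thm:sharp}]\label{C}
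Let $\f\in\cE(X,\theta,\phi)$ with $\sup_X\f=0$. There are $c,C>0$ depending only on $X,\omega,\theta$ such that
\[
\vol(\{\phi-\f>s\})\le C\exp\Big(-c\int_0^s(M/m)^{-\frac1n}\Big).
\]
For each compact $Q\subset\Omega_\phi$ there are $\vep_0,C>0$, independent of $\f$, such that
\[
\vol(Q\cap\{\phi-\f>s\})\le C\exp\Big(-2n\int_{s_0}^sM^{-\frac1n}\Big)\qquad\text{whenever } s>s_0\geq0,\ M(s_0)\le\vep_0 .
\]
\end{bigthm}

Envelopes of reparametrized potentials were used in \cite{DGL,GL,DTT}. The route from a sharp volume--capacity inequality, through a comparison of different levels, to Moser's lemma is the one taken on the ball in \cite{DWWZ}. Two new steps are needed here. The first is a Dirichlet principle for $E_1$ (Proposition~\ref{prop:dir}). The second is a localization that loses only a bounded factor (Lemma~\ref{lem:loc} and Proposition~\ref{prop:log}). It is needed because quasi-psh functions have no boundary values on a chart, and their sublevel sets may be dense.

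Theorem~\ref{B} can fail for $Q=X$ when the class is not K\"ahler (Example~\ref{ex:kummer}). We do not determine the best global constant in that case.

\section{Preliminaries}

We follow the notation of \cite{DDL,DTT}. We write $u\simeq v$ if $u-v$ is bounded, and $\theta_u:=\theta+dd^cu$. Products of currents are non-pluripolar, and ``q.e.'' means outside a pluripolar set. A model potential satisfies $\phi\le0$. The class $\cE(X,\theta,\phi)$ consists of the $\theta$-psh functions $u\le\phi+O(1)$ with $\int_X\theta_u^n=m$.

By the uniform Skoda theorem \cite{GZ}, there are $\alpha,C_\alpha>0$ depending only on $X,\omega,\theta$ with
\begin{equation}\label{skoda}
\int_Xe^{-\alpha(u-\sup_Xu)}\omega^n\le C_\alpha\qquad\text{for all }u\in\PSH(X,\theta).
\end{equation}

\subsection{Envelopes and energy}
We use the following facts from \cite[Chapters 2--5]{DDL}.
\begin{itemize}
\item[(P1)] Products are multilinear, local in the plurifine topology, and do not charge pluripolar sets. If $u_1,\dots,u_n\simeq\phi$, then $\theta_{u_1}\wedge\dots\wedge\theta_{u_n}$ has mass $m$. If $u\le\phi+O(1)$, then $\sup_Xu=\sup_X(u-\phi)$.
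\item[(P2)] Let $F-\phi$ be bounded and quasi-continuous. The largest $\theta$-psh function $P_\theta(F)$ lying below $F$ q.e.\ satisfies $P_\theta(F)\simeq\phi$. Its Monge--Amp\`ere measure is carried by the contact set $\{P_\theta(F)=F\}$.
\item[(P3)] If $u,v$ are $\theta$-psh and $u\le v$ q.e.\ on a plurifine open set $D$, then $\theta_u^n\le\theta_v^n$ on $D\cap\{u=v\}$. The same holds for bounded psh functions on an open subset of $\C^n$.
\item[(P4)] Let $\Theta$ be a product of $n-1$ currents $\theta_w$ with $w\simeq\phi$. Let $f_1,f_2$ be differences of $\theta$-psh functions that are $\simeq\phi$. Then
\[
\int_Xf_1\,dd^cf_2\wedge\Theta=\int_Xf_2\,dd^cf_1\wedge\Theta,\qquad \int_X(-f_1)\,dd^cf_1\wedge\Theta\geq0 .
\]
\item[(P5)] If $u,v\in\cE(X,\theta,\phi)$, then $\int_{\{u<v\}}\theta_v^n\le\int_{\{u<v\}}\theta_u^n$. Every non-pluripolar positive measure of mass $m$ equals $\theta_u^n$ for some $u\in\cE(X,\theta,\phi)$.
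\end{itemize}

For $u\simeq\phi$ let
\[
I(u):=\frac1{n+1}\sum_{j=0}^n\int_X(u-\phi)\,\theta_u^j\wedge\theta_\phi^{n-j}.
\]
By (P4), $I(u)-I(v)\le\int_X(u-v)\theta_v^n$. The next lemma is the easy half of the differentiation formula of Berman and Boucksom \cite{BBo}.

\begin{Lemma}\label{lem:path}
Let $F$ be as in {\rm(P2)}, let $b\geq0$ be bounded and quasi-continuous, and put $u_t:=P_\theta(F-tb)$. If $\int_Xb\,\theta_{u_t}^n\le\Gamma(t)$ on $(0,\tau]$ for a continuous function $\Gamma$ on $[0,\tau]$, then $I(u_0)-I(u_\tau)\le\int_0^\tau\Gamma(t)\,dt$.
\end{Lemma}

\begin{proof}
Let $t<t'$. On the contact set of $u_{t'}$ we have $u_t-u_{t'}\le(t'-t)b$ q.e. Hence $I(u_t)-I(u_{t'})\le(t'-t)\Gamma(t')$. Sum over a partition of $[0,\tau]$ and let its mesh tend to $0$.
\end{proof}

\subsection{Capacity in the ball}
Let $\B\subset\C^n$ be the unit ball, with Lebesgue measure normalized by $|\B|=1$. For a non-pluripolar compact set $K\subset\B$, let $h_K$ be the usc regularization of the supremum of all psh functions $h\le0$ on $\B$ with $h\le-1$ on $K$. By \cite{BT}, $h_K=-1$ q.e.\ on $K$, and $(dd^ch_K)^n$ is supported on $K$ with mass
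\[
\capa(K)=\sup\Big\{\int_K(dd^ch)^n:\ h\in\PSH(\B),\ -1\le h\le0\Big\}.
\]
We put $\tau(K):=\capa(K)^{-1/n}$.

The following inequality was proved in \cite[Theorem~1.3]{DWWZ} by classifying the solutions of a mean field equation. It removes a polynomial factor from the estimate of \cite{ACKPZ}. We give a short different proof by subextension to $\mathbb P^n$, a device used in \cite{CKZ}. The relevance of $\mathbb P^n$ to the sharp constant was pointed out in \cite{BB}.

\begin{Lemma}\label{lem:vc}
If $K\subset\B$ is compact and $|K|=e^{-2nT}$, then $\tau(K)\le T+C_n$.
\end{Lemma}

\begin{proof}
We work on $\mathbb P^n$ with $\theta=dd^c\rho_0$, $\rho_0=\frac12\log(1+|z|^2)$, and $\phi=0$. The Ding--Tian inequality \cite{DT} states that
\[
\log\int_{\mathbb P^n}e^{-2(n+1)u}\theta^n\le-2(n+1)I(u)
\]
for all bounded $\theta$-psh functions $u$. Extend $h_K$ by zero and put $u_t:=P_\theta(\log^+|z|-\rho_0+th_K)$. On $\B$ we have $u_t+\rho_0\le th_K$, so (P2) and (P3) give $\theta_{u_t}^n\le t^n(dd^ch_K)^n$ there. With $\tau=\tau(K)$, Lemma~\ref{lem:path} yields
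\[
-I(u_\tau)\le C+\int_0^\tau (t/\tau)^ndt=C+\frac{\tau}{n+1}.
\]
Since $u_\tau\le-\tau$ a.e.\ on $K$, the Ding--Tian inequality gives $2(n+1)\tau-2nT\le2\tau+C$.
\end{proof}

To transplant the function $\tau(K)h_K$ to $X$, we need it to be bounded below away from two points. This can be arranged by discarding part of $K$.

\begin{Lemma}\label{lem:loc}
There are $\Lambda,C>0$, depending only on $n$, with the following property. Let $K\subset\{|z|\le1/4\}$ be compact with $|K|=e^{-2nT}$. Then there are $x_1,x_2\in K$ and $v\in\PSH(\B)$ such that $(dd^cv)^n$ is a probability measure supported on $K$ and
\[
\max(-T-C,\ \Lambda\ell)\le v\le0,\qquad\text{where }\ \ell(z):=\log\frac{|z-x_1|}6+\log\frac{|z-x_2|}6 .
\]
\end{Lemma}

\begin{proof}
Fix $\vep\in(0,1)$ with $(1+\vep)^{2n}\le2$, and put $r=e^{-\vep T}$ and $R=e^{-\vep^2T}\geq r$. Let $y_1,\dots,y_N$ be a maximal $2r$-separated subset of $K$, so that $N\le(2/r)^{2n}$. The sets $K_i:=K\cap\bar B(y_i,2r)$ cover $K$. Call $K_i$ \emph{large} if $|K_i|\geq|K|/(2N)$. The union of the large sets has measure at least $|K|/2$. By Lemma~\ref{lem:vc}, each large set satisfies $\tau(K_i)\le(1+\vep)T+C$.

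Suppose first that two large sets $K_i,K_j$ have $|y_i-y_j|>4R$. Put $K'=K_i\cup K_j$, $x_1=y_i$ and $x_2=y_j$. By the definition of the extremal function,
\[
h_{K_i}\geq\frac1{\vep T}\log\frac{|z-y_i|}2,
\]
and likewise for $j$. Every point is at distance at least $2R$ from one of the two centres, so $h_{K_i}+h_{K_j}\geq-1-\vep$ on $\B$. Therefore
\[
\capa(K')\geq\frac{\capa(K_i)+\capa(K_j)}{(1+\vep)^n}\geq\frac{2}{(1+\vep)^{2n}(T+C)^n}\geq\frac1{(T+C)^{n}} .
\]

If there is no such pair, let $K'$ be the union of the large sets and let $x_1=x_2$ be the centre of one of them. Since $|K'|\geq|K|/2$, Lemma~\ref{lem:vc} gives $\tau(K')\le T+C$.

In both cases $\tau(K')\le T+C$ and $K'\subset\bar B(x_1,6R)\cup\bar B(x_2,6R)$. Thus $\ell\le-\vep^2T$ on $K'$, and so $h_{K'}\geq\ell/(\vep^2T)$. As $T\geq\log4$, the function $v:=\tau(K')h_{K'}$ has the required properties.
\end{proof}

\section{Sublevel sets}

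From now on $\f\in\cE(X,\theta,\phi)$ and $\f\le\phi$. We write
\[
g:=\phi-\f,\qquad \f_s:=\max(\f,\phi-s),\qquad H(s):=\int_0^sM(r)^{-1/n}dr\in[0,\infty].
\]
The function $M$ is non-increasing and right-continuous. By (P1), $M_{\f_S}=M_\f$ on $[0,S)$.

Let $s_*:=\inf\{s\geq0:M(s)=0\}\in[0,\infty]$. Let $\sigma$ be the inverse of $H|_{[0,s_*)}$, extended by the value $s_*$ if $H(s_*)<\infty$. Then $\sigma$ is concave on $[0,\infty)$, $\sigma(0)=0$, and $\sigma'(t)^n=M(\sigma(t))$ for a.e.\ $t$.

\subsection{A Dirichlet principle}

\begin{Proposition}\label{prop:dir}
Let $\lambda\geq1$ be a step function on $[0,S]$. There is a $\theta$-psh function $u\simeq\phi$ with $u\le\phi$ such that
\[
u\le\phi-\int_0^S\lambda\,ds\quad\text{q.e.\ on }\{g\geq S\},\qquad E_1(u)\le\int_0^S\lambda^{n+1}M\,ds .
\]
\end{Proposition}

\begin{proof}
Replacing $\f$ by $\f_S$, we may assume $g\le S$. Take a partition $0=s_0<\dots<s_N=S$ such that $\lambda$ has a constant value $\lambda_k$ on each $(s_{k-1},s_k)$. Set
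\[
b_k:=\min(g,s_k)-\min(g,s_{k-1}),\qquad F_k:=\f-\sum_{i\le k}(\lambda_i-1)b_i,\qquad u:=P_\theta(F_N).
\]
Then $F_N=\phi-\int_0^{g}\lambda$. So $u$ does not depend on the partition, $u\le\f$, and the first inequality holds.

We raise the slopes one layer at a time. Fix $k$ and let $u_t:=P_\theta(F_{k-1}-tb_k)$ for $0\le t\le\lambda_k-1$. On the plurifine open set $D:=\{g>s_{k-1}\}$, the functions $b_1,\dots,b_{k-1}$ are constant and $b_k=\phi-\f_{s_k}-s_{k-1}$. Hence, for some constant $c$,
\[
u_t+t\phi\le\f+t\f_{s_k}+c\qquad\text{q.e.\ on }D,
\]
with equality on the contact set of $u_t$. Both sides are $(1+t)\theta$-psh. By (P2) and (P3),
\[
\id_D\,\theta_{u_t}^n\le\id_D\,(\theta_\f+t\theta_{\f_{s_k}})^n .
\]
The measure $(\theta_\f+t\theta_{\f_{s_k}})^n$ has total mass $(1+t)^nm$. It coincides with $(1+t)^n\theta_\f^n$ on $\{g<s_k\}$, hence outside $D$. So its mass on $D$ is $(1+t)^nM(s_{k-1})$. As $b_k$ vanishes outside $D$, we get
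\[
\int_Xb_k\,\theta_{u_t}^n\le(s_k-s_{k-1})(1+t)^nM(s_{k-1}).
\]
Apply Lemma~\ref{lem:path}, sum over $k$, and refine the partition. This gives
\begin{equation}\label{eq:dirI}
(n+1)\big(I(\f)-I(u)\big)\le\int_0^S(\lambda^{n+1}-1)M\,ds .
\end{equation}

Now write $-(n+1)I=E_1+\tilde I$, where $\tilde I(u):=\sum_{j<n}\int_X(\phi-u)\theta_u^j\wedge\theta_\phi^{n-j}$. Integration by parts gives
\[
\tilde I(u)-\tilde I(\f)=\sum_{j=0}^{n-1}\int_X(\f-u)\,\theta_u^j\wedge\theta_\f^{n-1-j}\wedge\theta_\phi\geq0 .
\]
So $E_1(u)-E_1(\f)$ is at most the left-hand side of \eqref{eq:dirI}. We conclude because $E_1(\f)=\int_0^SM\,ds$.
\end{proof}

\subsection{Volume of sublevel sets}

\begin{Theorem}\label{thm:global}
If $\sup_X\f=0$, then $\vol(\{g>S\})\le C_\alpha\exp\big(-\frac\alpha6m^{1/n}H(S)\big)$ for all $S\geq0$.
\end{Theorem}

\begin{proof}
Let $u$ be given by Proposition~\ref{prop:dir}. By (P1), $\sup_Xu=\sup_X(u-\phi)\geq-E_1(u)/m$. Since $\phi\le0$, inequality \eqref{skoda} gives
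\[
\vol(\{g>S\})\le C_\alpha\exp\Big(-\alpha\int_0^S\big(\lambda-\lambda^{n+1}M/m\big)ds\Big).
\]
By approximation this holds for every bounded Borel function $\lambda\geq1$. Take
\[
\lambda=\min\Big(k,\ \max\big(1,\tfrac12(M/m)^{-1/n}\big)\Big).
\]
Then $\lambda-\lambda^{n+1}M/m\geq\frac12(\lambda-1)$. Letting $k\to\infty$, we obtain
\[
\vol(\{g>S\})\le C_\alpha\exp\big(-\alpha(\tfrac14m^{1/n}H(S)-\tfrac12S)\big).
\]
Applied to $\f$ itself, \eqref{skoda} gives $\vol(\{g>S\})\le C_\alpha e^{-\alpha S}$. The geometric mean of these two bounds, with weights $\frac23$ and $\frac13$, is the claim.
\end{proof}

For the sharp estimate we replace \eqref{skoda} by the following inequality.

\begin{Proposition}\label{prop:log}
Each $x_0\in\Omega_\phi$ has a neighbourhood $U$ and constants $\delta,C>0$ such that, for all $a>0$ and all $\theta$-psh $u\simeq\phi$ with $u\le\phi$,
\[
\log\vol(U\cap\{u\le\phi-a\})\le-\frac{2(n+1)a}{\delta}+\frac{2E_1(u)}{\delta^{n+1}}+C .
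\]
\end{Proposition}

\begin{proof}
Choose $\psi$ as in the definition of $\Omega_\phi$. Replacing it by $\max(\psi,\phi-C)$ for a large $C$ and adding a constant, we may assume that $\psi\simeq\phi$ and $\psi\geq\phi$. Put $\sL:=\theta_\psi$. We can choose coordinates centred at $x_0$ so that $\frac12\sL=dd^c\rho$ near $\bar\B$, with $\rho$ smooth, strictly psh, and $c|z|^2\le\rho\le2c|z|^2$ on $\B$ for some $c>0$.

Let $U=\{|z|<1/4\}$ and let $K\subset U\cap\{u\le\phi-a\}$ be compact, with $|K|=e^{-2nT}$. By inner regularity, it suffices to prove
\begin{equation}\label{eq:goal}
(n+1)a\,\delta^n\le n\,\delta^{n+1}T+E_1(u)+C .
\end{equation}
All constants below are independent of $u$, $a$ and $K$.

\emph{Step 1: a test current.} Take $v$ and $\ell$ from Lemma~\ref{lem:loc}. Let $\eta$ be a cut-off function supported in $\{|z|<3/4\}$ and equal to $1$ on $\{|z|\le1/2\}$. Fix $\delta>0$ so small that $\rho+\delta\Lambda\eta\ell$ is psh on $\B$ for all $x_1,x_2\in\bar U$. Set
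\[
w:=\max\big(\delta v+c/2,\ \rho+\delta\Lambda\eta\ell\big)-\rho .
\]
On $\{|z|\geq3/4\}$ we have $\rho>c/2$, so $w=0$ there, and we extend $w$ by zero to $X$. On $\{|z|<1/2\}$ we have $\rho<c/2$ and $\Lambda\ell\le v$, so $\rho+w=\delta v+c/2$ there. Moreover $w$ is bounded and $\delta\Lambda\ell\le w\le c/2$ on $\B$. Thus
\[
\sB:=\tfrac12\sL+dd^cw=\tfrac12\theta_{\psi+2w}
\]
is a positive current, equal to $\delta\,dd^cv$ on $\{|z|<1/2\}$. Outside that ball $|w|\le C$. Hence
\begin{equation}\label{eq:B}
\sB^n(K)=\delta^n,\qquad\int_X(-w)\,\sB^n\le\delta^{n+1}T+C .
\end{equation}

\emph{Step 2: bounded terms.} Put $\sA:=\theta_u$ and $f:=u-\psi\le0$. We omit wedge signs, and write $\approx$ for equality up to a bounded error. Let $\Theta$ be a product of $n-1$ currents among $\sA,\sB,\sL$. It is a closed positive current of bidimension $(1,1)$, whose mass is bounded in terms of $\theta$ and $\omega$. Since $\sL$ is smooth near $\bar\B$, Lelong's monotonicity formula gives $\int_{B(x_i,r)}\sL\Theta\le Cr^2$ for $r\le1/2$. As $|w|\le C(1-\ell)$, it follows that
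\begin{equation}\label{eq:err}
\int_Xw\,\sL\Theta\approx0 .
\end{equation}
By (P4) and \eqref{eq:err},
\begin{equation}\label{eq:ibp}
\int_Xf\,(\sB-\tfrac12\sL)\Theta=\int_Xw\,(\sA-\sL)\Theta\approx\int_Xw\,\sA\Theta .
\end{equation}
If $\Theta$ contains a factor $\sL$, the last integral is $\approx0$. So in an integral of $f$ against a product containing $\sL$, each $\sB$ may be replaced by $\frac12\sL$.

For $0\le j\le n$ define
\[
a_j:=\int_X(-f)\sA^j\sB^{n-j},\qquad b_j:=\int_X(-w)\sA^j\sB^{n-j},\qquad e_j:=\int_X(-f)\sA^j\sL^{n-j},
\]
and put $b_{n+1}:=0$. We have just seen that $\frac12\int_X(-f)\sL\sA^j\sB^{n-1-j}\approx2^{j-n}e_j$ for $j<n$. Together with \eqref{eq:ibp} and $a_n=e_n$, this gives
\begin{equation}\label{eq:ab}
a_j\approx b_{j+1}+2^{j-n}e_j\qquad(0\le j\le n).
\end{equation}
Also $0\le e_0\le e_1\le\dots\le e_n$ by (P4).

\emph{Step 3: positivity.} Apply the inequality in (P4) to $f-w=u-(\psi+w)$, for which $dd^c(f-w)=\sA-\sB-\frac12\sL$. For $0\le j<n$ we obtain
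\begin{align*}
0&\le\int_X(w-f)(\sA-\sB-\tfrac12\sL)\sA^j\sB^{n-1-j}\\
&\approx a_{j+1}-a_j-2^{j-n}e_j-b_{j+1}+b_j\\
&\approx b_{j+2}-2b_{j+1}+b_j+2^{j+1-n}(e_{j+1}-e_j).
\end{align*}
Multiply by $n-j$ and sum over $j$. The terms in $b$ add up to $nb_0-(n+1)b_1$. Since $(n-j)2^{j+1-n}\le1$, the terms in $e$ add up to at most $e_n-e_0$. Using \eqref{eq:ab} for $j=0$ and $(n+1)2^{-n}\le1$, we conclude that
\[
(n+1)a_0\le nb_0+e_n+C .
\]
Finally $e_n\le E_1(u)+C$ because $\psi\simeq\phi$. Since $-f\geq a$ on $K$, \eqref{eq:B} gives $a_0\geq a\delta^n$ and $b_0\le\delta^{n+1}T+C$. This proves \eqref{eq:goal}.
\end{proof}

\begin{Theorem}\label{thm:sharp}
Let $Q\subset\Omega_\phi$ be compact. There are $\vep_0>0$ and $C\geq1$, independent of $\f$, such that if $s>s_0\geq0$ and $M(s_0)\le\vep_0$, then
\[
\vol(Q\cap\{g>s\})\le C\exp\Big(-2n\int_{s_0}^sM(r)^{-1/n}dr\Big).
\]
\end{Theorem}

\begin{proof}
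By compactness we may replace $Q$ by a set $U$ from Proposition~\ref{prop:log}, and we take $\vep_0=\delta^n$. Replacing $\f$ by $\f_{s+1}$, we may assume $\f\simeq\phi$.

Put $\tilde\f:=P_\theta(\min(\f+s_0,\phi))$. At contact points with $\tilde\f<\phi$ we have $\tilde\f=\f+s_0$. So (P2) and (P3) give $M_{\tilde\f}(r)\le M(s_0+r)$ for $r\geq0$. Also $\phi-\tilde\f>s-s_0$ on $\{g>s\}$. Apply Proposition~\ref{prop:dir} to $\tilde\f$ with $S=s-s_0$, and then Proposition~\ref{prop:log}. We get
\[
\log\vol(U\cap\{g>s\})\le C-\int_0^S\Big(\frac{2(n+1)\lambda(r)}{\delta}-\frac{2\lambda(r)^{n+1}M(s_0+r)}{\delta^{n+1}}\Big)dr
\]
for step functions $\lambda\geq1$, and hence for all bounded Borel functions $\lambda\geq1$. Choose
\[
\lambda(r)=\min\big(k,\ \delta M(s_0+r)^{-1/n}\big),
\]
which is at least $1$ because $M(s_0)\le\delta^n$. The integrand is then at least $2n\lambda/\delta$. Let $k\to\infty$.
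\end{proof}

\subsection{Test potentials}
The next lemma provides our extremal examples. It assumes no regularity of $\phi$, which may have a dense set of poles. Fix a chart containing $\bar B(0,2)$.

\begin{Lemma}\label{lem:test}
Let $\xi$ be a smooth concave function on $[0,\infty)$, constant near infinity, with $\xi(0)=0$ and $0\le\xi'\le1$. There are $x\in\B$ and a $\theta$-psh function $u\simeq\phi$, $u\le\phi$, such that
\[
\phi-u\geq\xi(t)\ \text{ on }B(x,e^{-t})\quad(t\geq1),\qquad M_u(\xi(t))\le\xi'(t)^n+Ce^{-t}\quad(t\geq0),
\]
where $C$ does not depend on $\xi$. Consequently, for $p>0$,
\begin{equation}\label{eq:Ep}
E_p(u)\le\int_0^\infty p\,\xi^{p-1}(\xi')^{n+1}dt+C_p\,\xi'(0)^p .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\eta$ be a cut-off function supported in $\B$ and equal to $1$ on $B(0,1/2)$. For $x\in\B$ set
\[
v_x(z):=-\eta(z-x)\,\xi(-\log|z-x|),\qquad u:=P_\theta(\phi+v_x).
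\]
The first inequality is clear. The function $v_x$ is smooth on $X$, psh on $B(x,1/2)$, and satisfies $dd^cv_x\geq-C\omega$. By (P2) and (P3), $\theta_u^n\le(\theta_\phi+C\omega+dd^cv_x)^n$. Expanding, we get on $B(x,1/2)$
\[
\theta_u^n\le(dd^cv_x)^n+\nu_x,\qquad\nu_x:=C\gamma(z-x)\,(\theta_\phi+\omega)^n,
\]
where $\gamma$ is the Lebesgue density of $\sum_{k<n}(dd^cv_0)^k\wedge(dd^c|z|^2)^{n-k}$.

For $r\le1/2$, the $k$-th term of this sum has mass $\xi'(-\log r)^k(2r^2)^{n-k}\le Cr^2$ on $B(0,r)$. Hence $|z|^{-1}\gamma(z)$ has bounded integral on $B(0,1/2)$. By Fubini's theorem, there is $x\in\B$ with $\int_{B(x,1/2)}|z-x|^{-1}d\nu_x\le C$. For this $x$ we have $\nu_x(B(x,r))\le Cr$.

On the contact set, $\phi-u>\xi(t)$ forces $|z-x|<e^{-t}$. The measure $(dd^cv_x)^n$ has mass $\xi'(t)^n$ on this ball when $t\geq1$. This proves the second inequality for $t\geq1$, and for $t\le1$ it holds after enlarging $C$.

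Finally $\phi-u\le\sup\xi$, so $E_p(u)=\int_0^\infty M_u(\xi(t))\,d(\xi^p)$. Then \eqref{eq:Ep} follows from $\int e^{-t}d(\xi^p)=\int e^{-t}\xi^pdt$ and $\xi(t)\le\xi'(0)t$.
\end{proof}

Given a smooth concave increasing function $\xi_0$ with $\xi_0(0)=0$ and $\xi_0'\le1$, its \emph{truncation at $T$} is the function $\xi$ with $\xi(0)=0$ and $\xi'=\zeta\xi_0'$. Here $\zeta$ is smooth and non-increasing, equal to $1$ on $[0,T]$ and to $0$ on $[T+1,\infty)$. Lemma~\ref{lem:test} applies to $\xi$.

\section{Entropy}

\subsection{Moser--Trudinger inequalities}
We need a version of Moser's lemma \cite{Mo} that covers $p<1$. The proof is the level set argument of Garsia and Adams \cite{Ad}. Put $q:=1+p/n$.

\begin{Lemma}\label{lem:moser}
Let $M\geq0$ be any bounded, non-increasing, right-continuous function with $E:=\int_0^\infty ps^{p-1}M\,ds\in(0,\infty)$, and define $H$ as above. Let $g\geq0$ be measurable on a measure space $(Y,\nu)$. Suppose that $\nu(Y)\le C_1$ and $\nu(\{g>s\})\le C_1e^{-2nH(s)}$ for all $s\geq0$. Then
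\[
\int_Y\exp\big(\beta_{n,p}E^{-1/n}g^q\big)d\nu\le C(n,p)\,C_1 .
\]
\end{Lemma}

\begin{proof}
Put $\kappa=\beta_{n,p}/(2n)$, $\vartheta=n/(n+1)$, and $e(s)=\int_0^spr^{p-1}M\,dr$. For $0\le s_1\le s_2\le s_*$, H\"older's inequality applied to $\int_{s_1}^{s_2}(pr^{p-1})^{1-\vartheta}dr$ gives
\begin{equation}\label{eq:holder}
p^{\frac1{n+1}}\frac{n+1}{n+p}\big(s_2^{q\vartheta}-s_1^{q\vartheta}\big)\le\big(e(s_2)-e(s_1)\big)^{1-\vartheta}\big(H(s_2)-H(s_1)\big)^{\vartheta}.
\end{equation}
We claim that $\kappa s^q\le e(s)^{1/n}H(s)$ for $s\le s_*$. For $p\geq1$ this is \eqref{eq:holder} with $s_1=0$. For $p<1$, both $r^{p-1}$ and $M$ are non-increasing, so Chebyshev's integral inequality gives $e(s)\geq s^{p-1}\int_0^sM$. The claim then follows from H\"older's inequality $s^{n+1}\le H(s)^n\int_0^sM$.

Let $y(t):=\kappa E^{-1/n}\sigma(t)^q$. By the claim,
\begin{equation}\label{eq:y}
y(t)\le t\,\big(e(\sigma(t))/E\big)^{1/n}\le t .
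\end{equation}
The hypothesis on $g$ bounds our integral by $2nC_1\int_0^\infty e^{-2n(t-y(t))}dt$. So it is enough to show that $Z_l:=\{t\geq0:t-y(t)\le l\}$ has length at most $C(n,p)\,l$ for each $l>0$.

Let $t_1<t_2$ belong to $Z_l$, with $t_1\geq Rl$ and $d:=t_2-t_1\geq2l$. The constant $R\geq2$ is chosen below. By \eqref{eq:y},
\[
1-e(\sigma(t_1))/E\le1-(1-l/t_1)^n\le nl/t_1 .
\]
Using \eqref{eq:holder} with $s_i=\sigma(t_i)$, we find
\[
\tfrac14\,d\,t_2^{\vartheta-1}\le(t_2-l)^\vartheta-t_1^\vartheta\le y(t_2)^\vartheta-y(t_1)^\vartheta\le C\,(l/t_1)^{1-\vartheta}d^{\vartheta}.
\]
Hence $d\le C_2\,l\,t_2/t_1\le C_2l+C_2d/R$ for some $C_2=C_2(n,p)\geq1$. With $R=2C_2$ we get $d\le2C_2l$. So $Z_l$ has length at most $4C_2l$.
\end{proof}

\begin{Theorem}\label{thm:MT}
Let $Q\subset\Omega_\phi$ be compact and $p>0$. There is $C$ such that, whenever $0<E_p(\f)<\infty$,
\[
\int_Q\exp\big(\beta_{n,p}E_p(\f)^{-1/n}g^q\big)\omega^n\le C\exp\big(CE_p(\f)^{1/p}\big).
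\]
If $Q$ has interior points, $\beta>\beta_{n,p}$ and $A>0$, then the integral with $\beta$ in place of $\beta_{n,p}$ is unbounded on $\{0<E_p\le A\}$.
\end{Theorem}

\begin{proof}
Let $s_0:=\inf\{s\geq0:M(s)\le\vep_0\}$. Then $M(s_0)\le\vep_0$, while $M>\vep_0$ on $[0,s_0)$. So $\vep_0s_0^p\le E_p(\f)$ and $H(s_0)\le\vep_0^{-1/n}s_0$. By Theorem~\ref{thm:sharp},
\begin{equation}\label{eq:alls}
\vol(Q\cap\{g>s\})\le Ce^{Cs_0}e^{-2nH(s)}\qquad\text{for all }s\geq0 .
\end{equation}
The inequality now follows from Lemma~\ref{lem:moser}.

For the optimality, use Lemma~\ref{lem:test} in a chart contained in $Q$. Put $\gamma=\min(1,\frac{n+1}{n+p})$ and $\kappa=\beta_{n,p}/(2n)$. Let $\xi$ be the truncation at $T$ of $c\,((1+t)^\gamma-1)$. Computing separately for $p\le1$ and $p\geq1$, we find
\[
\int_0^\infty p\,\xi^{p-1}(\xi')^{n+1}dt\le\kappa^nc^{n+p}(T+1)^{\gamma(n+p)-n}.
\]
Choose $c$ so that the right-hand side equals $A/2$. Then $c\to0$ as $T\to\infty$, and \eqref{eq:Ep} gives $E_p(u)\le A/2+o(1)$. Also $E_p(u)>0$, since otherwise Theorem~\ref{thm:sharp} would give $u=\phi$ a.e.\ on $Q$. On $B(x,e^{-T})$ we have
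\[
(\phi-u)^q\geq\xi(T)^q=(1+o(1))(A/2)^{1/n}\kappa^{-1}T .
\]
So the integral is at least $\exp\big((\beta/\kappa-2n-o(1))T\big)$, which tends to infinity.
\end{proof}

We next treat Aubin's inequality. For $\theta$ K\"ahler, $\phi=0$ and $Q=X$, it sharpens \cite[Theorem~1.1]{BB} for large $k$, as well as the case $p=1$ of the corresponding result in \cite{DGL}.

\begin{Corollary}\label{cor:aubin}
Let $Q\subset\Omega_\phi$ be compact. There are $k_0,C$ such that, for all $k\geq k_0$ and all $\f$,
\[
\log\int_Qe^{k(\phi-\f)}\omega^n\le\frac{k^{n+1}}{2^n(n+1)^{n+1}}\,E_1(\f)+C .
\]
If $Q$ has interior points, the coefficient of $E_1(\f)$ is optimal for every $k\geq k_0$.
\end{Corollary}

\begin{proof}
Call this coefficient $c_k$, and assume $E_1(\f)<\infty$. With $s_0$ as above, put
\[
E:=\int_{s_0}^\infty M\,ds\le E_1(\f)-\vep_0s_0 .
\]
If $E>0$, apply Lemma~\ref{lem:moser} with $p=1$ to $M(s_0+\cdot)$ and $(g-s_0)_+$, which is allowed by Theorem~\ref{thm:sharp}. Young's inequality $kx\le2nE^{-1/n}x^{1+1/n}+c_kE$ then gives
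\[
\log\int_Qe^{kg}\omega^n\le ks_0+c_kE+C .
\]
This also holds if $E=0$, since then $g\le s_0$ a.e.\ on $Q$. Choose $k_0\geq2(n+1)$ so that $\vep_0c_k\geq k$ for all $k\geq k_0$. The inequality follows.

For the optimality, apply Lemma~\ref{lem:test} to the truncation at $T$ of $2(n+1)t/k$. The left-hand side is at least $2T-O(1)$, while $c_kE_1(u)\le2T+O(1)$.
\end{proof}

\begin{Remark}
Let $\chi$ be any weight and put $\chi_2(t)=\int_0^t\chi^{1/n}$, as in \cite[Theorem~B]{DTT}. Let
\[
W:=\sup_s\chi(s)M(s)\le\int_X\chi(g)\theta_\f^n .
\]
Then $W^{-1/n}\chi_2\le H$. So Theorem~\ref{thm:global} gives the inequality of \cite[Theorem~B]{DTT} with the energy replaced by the smaller quantity $W$. On $Q$, \eqref{eq:alls} shows that $\int_Q\exp(cW^{-1/n}\chi_2(g))\omega^n$ is bounded in terms of $\chi^{-1}(W/\vep_0)$ for every $c<2n$. No $c>2n$ works for all weights, by Theorem~\ref{thm:MT} with $p\to0$.
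\end{Remark}

\begin{Example}\label{ex:kummer}
The condition $Q\subset\Omega_\phi$ cannot be dropped. Let $X$ be the Kummer surface resolving the quotient of a complex $2$-torus by $\pm1$. Let $\theta_\psi$ be the pull-back of a flat orbifold metric, with $\psi$ bounded and $\psi\le\phi:=V_\theta$. In a chart $\C^2/\pm1$, take a radial cut-off function $\eta$ and put
\[
\f=\psi+a\eta\max(\log|z|,-T),\qquad a^3T=2A .
\]
For large $T$ this function is $\theta$-psh. The quotient halves the mass on $\{|z|=e^{-T}\}$ to $a^2/2$, so $E_1(\f)\le A+C$ with $C$ independent of $A$. The form $\omega^2$ is comparable to the flat volume form, because the resolution is crepant. For $p=1$ and $Q=X$, the integral in Theorem~\ref{thm:MT} is therefore at least a constant times
\[
\exp\big(4T(\sqrt{2A/(A+C)}-1)\big).
\]
This is unbounded in $T$ when $A>C$.
\end{Example}

\subsection{Entropy and energy}
Write $\mu:=m^{-1}\theta_\f^n$ and $\bar H:=m^{1/n}H$. We use the classical inequality
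\begin{equation}\label{eq:gibbs}
\int_XF\,d\mu\le\Ent(\mu,\omega^n)+\log\int_Xe^F\omega^n,
\end{equation}
valid for all Borel functions $F\geq0$.

\begin{Theorem}\label{thm:ent}
If $\sup_X\f=0$, then
\[
\int_0^\infty(M/m)^{1-\frac1n}ds\le\frac{12}\alpha\big(\Ent_\theta(\f)+\log(1+C_\alpha)\big).
\]
\end{Theorem}

\begin{proof}
Theorem~\ref{thm:global} shows that $g\le s_*$ a.e., and that $\vol(\{\bar H(g)>t\})\le C_\alpha e^{-\alpha t/6}$ for $t\geq0$. Hence
\begin{equation}\label{eq:expH}
\int_Xe^{\alpha\bar H(g)/12}\omega^n\le1+C_\alpha .
\end{equation}
Apply \eqref{eq:gibbs} with $F=\alpha\bar H(g)/12$, and note that
\[
\int_X\bar H(g)\,d\mu=\int_0^{s_*}\bar H'(s)\,\mu(\{g>s\})\,ds=\int_0^{s_*}(M/m)^{1-\frac1n}ds .\qedhere
\]
\end{proof}

For $n\geq2$, Minkowski's inequality applied to $g=\int_0^\infty\id_{\{g>s\}}ds$ yields
\[
E_{\frac n{n-1}}(\f)\le Cm\,(1+\Ent_\theta(\f))^{\frac n{n-1}},\qquad C=C(X,\omega,\theta).
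\]
For $n=1$ the theorem bounds $s_*$. The inequality $\f\geq\phi-s_*$ holds a.e., hence everywhere. This recovers \cite[Theorem~A]{DTT} in quantitative form.

We now treat the whole scale $L(\log L)^r$ and prove the converse. The case $r=1$ of part (ii) completes the proof of Theorem~\ref{A}.

\begin{Theorem}\label{thm:orlicz}
Let $0<r<n$. When $\mu=f\omega^n$, put $\Ent^{(r)}(\f):=\int_Xf\log^r(1+f)\,\omega^n$.
\begin{itemize}
\item[(i)] There is $C=C(X,\omega,\theta,r)$ such that, if $\sup_X\f=0$, then
\[
\int_0^\infty s^{r-1}(M/m)^{1-\frac rn}ds\le C\big(1+\Ent^{(r)}(\f)\big).
\]
That is, $\phi-\f$ lies in the Lorentz space $L^{\frac{nr}{n-r},r}(\mu)$.
\item[(ii)] Let $N\geq0$ be non-increasing with $\int_0^\infty s^{r-1}N^{1-r/n}ds<\infty$. There is $\f\in\cE(X,\theta,\phi)$ with $\sup_X\f=0$, $\Ent^{(r)}(\f)<\infty$, and $M_\f(s)\geq N(s)$ for all large $s$.
\end{itemize}
\end{Theorem}

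\begin{proof}
(i) Let $c=\alpha/24$. According to whether $c\bar H(g)\le\log(1+f)$ or not, we have
\[
f\bar H(g)^r\le c^{-r}f\log^r(1+f)+\bar H(g)^re^{c\bar H(g)} .
\]
Put $\bar\sigma(t):=\sigma(m^{-1/n}t)$, so that $(\bar\sigma')^n=M(\bar\sigma)/m$. By \eqref{eq:expH},
\[
r\int_0^\infty t^{r-1}(\bar\sigma')^ndt=\int_X\bar H(g)^rd\mu\le C\big(1+\Ent^{(r)}(\f)\big).
\]
The integral to be estimated equals $\int_0^\infty\bar\sigma^{r-1}(\bar\sigma')^{n+1-r}dt$. By concavity, $\bar\sigma'\le\bar\sigma/t$. If $r\le1$, the integral is thus at most $\int_0^\infty t^{r-1}(\bar\sigma')^ndt$. If $1<r<n$, it is at most
\[
\int_0^\infty(\bar\sigma/t)^nt^{r-1}dt\le\Big(\frac n{n-r}\Big)^n\int_0^\infty t^{r-1}(\bar\sigma')^ndt,
\]
by Hardy's inequality.

(ii) Adding $e^{-s}$ to $N$, we may assume $N>0$. Put $a_j:=N(2^j)^{1/n}$ and $T_j:=2^{j+3}/a_j$. The hypothesis gives $\sum_ja_j^nT_j^r<\infty$. In particular $\sum_ja_j^n<\infty$.

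For large $j$, let $x_j$ and $u_j$ be given by Lemma~\ref{lem:test} for the truncation at $T_j$ of $a_jt$. Let $B_j:=B(x_j,e^{-T_j})$. By (P5) we can solve
\[
\theta_\f^n=c\,\omega^n+\sum_{j\geq j_0}3a_j^n\,\frac{\id_{B_j}\omega^n}{\vol(B_j)},\qquad\f\in\cE(X,\theta,\phi),\quad\sup_X\f=0 .
\]
Here $j_0$ is large and $c>0$ makes the total mass equal to $m$. Since $x\log^r(1+x)$ is convex,
\[
\Ent^{(r)}(\f)\le C+C\sum_ja_j^nT_j^r<\infty .
\]

Let $G_j:=\{u_j+2^{j+2}<\f\}$. On $B_j$ we have $u_j\le\phi-2^{j+3}$, so $B_j\cap\{g\le2^{j+1}\}\subset G_j$ up to a pluripolar set. Also $G_j\subset\{\phi-u_j>2^{j+2}\}$, and $2^{j+2}=a_jT_j/2$. By (P5) and Lemma~\ref{lem:test},
\[
\theta_\f^n(G_j)\le\theta_{u_j}^n(G_j)\le a_j^n+Ce^{-T_j/2}\le2a_j^n
\]
for large $j$, because $e^{-T_j/2}\le n!\,2^{-n(j+2)}a_j^n$. As $\theta_\f^n(B_j)\geq3a_j^n$, we obtain
\[
M_\f(2^{j+1})\geq a_j^n=N(2^j).
\]
By monotonicity, $M_\f\geq N$ on $[2^j,2^{j+1}]$ for all large $j$.
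\end{proof}

In a K\"ahler class, the tail of the integral in Theorem~\ref{thm:ent} has a universal best constant.

\begin{Corollary}\label{cor:tail}
Let $\theta$ be K\"ahler and $\phi=0$. There are $\vep_0,C>0$ such that, for all $\f$ of finite entropy,
\[
\frac{2n}m\int_{\{s\geq0\,:\,M(s)\le\vep_0\}}M^{1-\frac1n}ds\le\Ent_\theta(\f)+\log\big(2+\Ent_\theta(\f)\big)+C .
\]
The constant $2n$ cannot be increased, for any choice of $\vep_0$ and $C$.
\end{Corollary}

\begin{proof}
With $s_0$ as before, let $H_0:=(H-H(s_0))_+$. By Theorem~\ref{thm:sharp} with $Q=X$,
\[
\int_Xe^{2n(1-\vep)H_0(g)}\omega^n\le C/\vep\qquad(0<\vep<1).
\]
Apply \eqref{eq:gibbs} with $\vep=1/(2+\Ent_\theta(\f))$, and use $\int_XH_0(g)\,d\mu=m^{-1}\int_{s_0}^\infty M^{1-1/n}ds$.

For the optimality, take $\f=\frac a2\eta\log(|z|^2+e^{-2T})$. Here $\eta$ is a cut-off function supported in $B(0,1/2)$ and equal to $1$ near $0$, and $a$ is small with $2a^n\le\vep_0$. Near $0$, the measure $\theta_\f^n$ is $a^n$ times the Fubini--Study probability measure at scale $e^{-T}$, plus a term bounded by $C|z|^{2-2n}\omega^n$. Its density is at most $C\min(e^{2nT},|z|^{-2n})$. Hence $m\,\Ent_\theta(\f)\le2na^nT+O(1)$. On the other hand, $a^n-o(1)\le M(s)\le2a^n$ for $C\le s\le a(T-\sqrt T)$. So the integral is at least $(1-o(1))a^nT$. Let $T\to\infty$.
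\end{proof}

In Example~\ref{ex:kummer}, the constant is lowered by a factor that reflects the local volume of the singular point. This suggests the following problem, which we leave open.

\begin{Question}
When $\Omega_\phi\neq X$, is the best constant in Theorem~\ref{B} for $Q=X$ given by an infimum of normalized volumes of valuations, measured relative to $\phi$?
\end{Question}

\end{document}
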